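\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,bm}
\usepackage[margin=1in]{geometry}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\beps}{\bm{\epsilon}}
\newcommand{\betaHat}{\widehat{\beta}}
\newcommand{\zHat}{\widehat{z}_\eps}
\newcommand{\tO}{\widetilde{O}}
\newcommand{\T}{^{\top}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\nn}[1]{\lVert #1\rVert_n}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\prox}{prox}
\DeclareMathOperator{\var}{var}
\DeclareMathOperator*{\argmin}{argmin}

\title{Asymptotics of ridge-regularized high-dimensional robust regression
estimators: a short proof}
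\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the estimator
$$
\betaHat=\argmin_{\beta\in\R^p}\frac1n\sum_{i=1}^n\rho(\eps_i-X_i\T\beta)
+\frac{\tau}{2}\norm{\beta}^2
$$
when $p/n$ has a limit in $(0,\infty)$ and the design has independent, possibly
non-Gaussian, entries. A theorem of El Karoui (2013) describes the limit of
$\norm{\betaHat}$ through a system of two scalar equations. We give a short proof of
this theorem under weaker assumptions. It also yields almost sure convergence, and
existence and uniqueness of the solution of the system.

The key step is an algebraic identity, which splits the bilinear form of the design
into a leave-observations-out term and a leave-predictors-out term. Combined with the
fact that $\rho$ lies above its tangents, it produces a supporting plane for a convex
function of two variables. The two slopes of that plane give the two equations. We use
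no Hessians, resolvents, Gaussian comparison inequalities or interpolation. Beyond
elementary probability, we need only the Marcinkiewicz--Zygmund inequality and a
one-dimensional Berry--Esseen bound.
\end{abstract}

\section{Introduction}

A regression $M$-estimate fits a linear model by minimizing
$\sum_i\rho(Y_i-X_i\T\beta)$, where $X_i\in\R^p$ holds the predictors of observation
$i$, $Y_i$ is its response and $\rho$ is a convex loss. The study of these estimates
with a growing number of predictors goes back to \citet{Huber73}. When $p$ is
proportional to the sample size $n$, the estimation error does not vanish, and
\citet{EKetal13} argued heuristically that its size is governed by two scalar
equations.

\citet{EK13} proved this for ridge-regularized estimators and designs with i.i.d.\
entries; see also \citet{EK18}. That proof constructs two approximations of
$\betaHat$, each accurate to order about $1/n$, by leaving out an observation and then
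a predictor. It goes on to compare the resolvents of several random Hessians, to bound
the variance of $\norm{\betaHat}^2$ by the Efron--Stein inequality, and to identify
the limit of a resolvent trace through stochastic equicontinuity.

Other routes are now available. For Gaussian designs, \citet{DM16} use the state
evolution of approximate message passing, and \citet{TAH18} use the convex Gaussian
min-max theorem, which comes from \citet{Gordon88} and \citet{Stojnic13}.
\citet{HS23} transfer results of the latter kind to independent entries, by combining
sup-norm bounds on the estimator with a Lindeberg comparison of constrained minima.
This route also requires the limiting scalar problem to have a unique solution, which
\citet{BK23} obtain for Lipschitz losses from a convex program in a Hilbert space.
Recently, \citet{ZLTL26} treated smooth Lipschitz losses and data satisfying a
Poincar\'e inequality by a Hamilton--Jacobi interpolation. Several of these papers
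cover losses, penalties or designs that we do not consider.

Our purpose is to prove the theorem of \citet{EK13} without any of this machinery. Let
$X$ be the $n\times p$ matrix with rows $X_i\T$ and let $A=X/\sqrt n$. For vectors $v$
and $w$ that depend on the data, we define cross-validated versions $Gv$ of $Av$ and
$Hw$ of $A\T w$. Their coordinates are sums of conditionally independent terms, so
they are easy to understand. We show that, if $v$ and $w$ are not too sensitive to any
small block of the data,
\begin{equation}\label{eq:split}
\ip{w}{Av}\approx\ip{w}{Gv}+\ip{Hw}{v}\;.
\end{equation}
Two applications of \eqref{eq:split} give a lower and an upper bound on the average
loss. The bounds meet at one point, and this forces the system to hold. We never need
an accurate approximation of $\betaHat$, and concentration of $\norm{\betaHat}$ comes
out at the end with no separate argument.

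Several ingredients are borrowed. Leaving out both observations and predictors is the
idea of \citet{EKetal13} and \citet{EK13}, and \citet{HS23} use it, as we do, to bound
coordinates. The expected Moreau envelope and the strategy of matching two bounds are
familiar from \citet{TAH18}; the right side of \eqref{eq:split} plays the role of
Gordon's auxiliary process. Formula \eqref{eq:split} is an analog of the
representation of a circular element as a creation operator plus an annihilation
operator \citep{VDN92}. Related decompositions appear in the diagram calculus of
\citet{JP24} for polynomial iterations, and in the Gaussian state evolution of
\citet{CCPV25}. To our knowledge, the block form of \eqref{eq:split}, its proof, and
its use in place of a comparison theorem are new.

\subsection{Focus of the paper}

Throughout, $\tau>0$ is fixed and
\begin{equation}\label{eq:betaHat}
\betaHat=\argmin_{\beta\in\R^p}\frac1n\sum_{i=1}^n\rho(\eps_i-X_i\T\beta)
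+\frac{\tau}{2}\norm{\beta}^2\;.
\end{equation}
A function $\phi:\R\to\R$ is \emph{pseudo-Lipschitz} if there is a $K$ such that
$|\phi(x)-\phi(y)|\le K(1+|x|+|y|)^K|x-y|$ for all $x,y$. Our assumptions are the
following.
\begin{itemize}
\item \textbf{A1}: $p/n\to\kappa\in(0,\infty)$.
\item \textbf{A2}: $\rho$ is convex and differentiable, $\rho\ge\rho(0)=0$, and
$\psi=\rho'$ is pseudo-Lipschitz.
\item \textbf{A3}: the entries $X_{ij}$ of $X$ are independent, with mean $0$ and
variance $1$. Their laws may depend on $n$, and
$\max_{i,j}\E|X_{ij}|^k\le n^{o(1)}$ for each fixed $k$.
\item \textbf{A4}: the $\eps_i$ are independent of $X$, and are i.i.d.\ copies of a
random variable $\eps$ whose moments are all finite.
\end{itemize}
For $c>0$, the proximal mapping of \citet{Moreau65} is
$\prox_c(\rho)(x)=\argmin_y\{c\rho(y)+(x-y)^2/2\}$. It is Lipschitz, hence
differentiable almost everywhere. Let $Z\sim\mathcal N(0,1)$ be independent of $\eps$.
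With $\zHat=\eps+rZ$, the system in the unknowns $(r,c)$ is
\begin{equation}\label{eq:system}
\left\{
\begin{aligned}
\E\big([\prox_c(\rho)]'(\zHat)\big)&=1-\kappa+\tau c\;,\\
\E\big([\zHat-\prox_c(\rho)(\zHat)]^2\big)&=\kappa r^2\;.
\end{aligned}
\right.
\end{equation}

\begin{theorem}\label{thm:main}
Under \textbf{A1}--\textbf{A4}, $\norm{\betaHat}$ converges to a constant
$r_\rho(\kappa)$, almost surely and in $L_k$ for every finite $k$. In particular,
$\var(\norm{\betaHat})\to0$. Moreover:
\begin{enumerate}
\item If $\E\rho(\eps)>0$, the system \eqref{eq:system} has exactly one solution in
$(0,\infty)^2$, and it is of the form $(r_\rho(\kappa),c_\rho(\kappa))$.
\item If $\E\rho(\eps)=0$, then $r_\rho(\kappa)=0$. If in addition $\rho$ is twice
differentiable, there is a $c_\rho(\kappa)>0$ such that $(0,c_\rho(\kappa))$ solves
\eqref{eq:system}.
\end{enumerate}
\end{theorem}
The almost sure statement holds for any coupling of the problems of different sizes.

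\subsubsection*{Remarks on the assumptions}

Theorem \ref{thm:main} contains Theorem 1.1 of \citet{EK13}, whose assumptions are
labeled O1--O7, P1, F1 and F2. Indeed, O1 is \textbf{A1}. Under O2 and O3, $\rho$ is
twice differentiable and $\psi'$ grows at most polynomially, which gives \textbf{A2}.
Assumption \textbf{A4} is part of O5, O7, F1 and F2.

It remains to check \textbf{A3}. Under O4 and P1, the entries are i.i.d.\ and
standardized, and $P(|F(X_i)-m_F|>t)\le C_n\exp(-c_nt^2)$ for convex $1$-Lipschitz
$F$, where $m_F$ is a mean or a median. Here $1/c_n$ is at most a power of $\log n$,
as the remarks following that theorem make clear, and the appendix of that paper works
with $C_n=O(\log n)$. (Some bound on $C_n$ is needed, or $X$ could vanish with
probability tending to one.) Taking $F$ to be a coordinate and integrating the tail
gives $\norm{X_{ij}}_{L_k}=O(1+\sqrt{\log(2+C_n)/c_n})$. So \textbf{A3} holds, even if
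$C_n$ grows polynomially.

We do not use the unimodality condition in F1, the bound on $\max_i|\eps_i|$ in O7, or
any continuity of $\psi'$. In particular, the Huber loss is allowed. On the other
hand, we do not recover the fine expansions of $\betaHat$ that \citet{EK13} obtains on
the way to the theorem.

\subsubsection*{Notations}

On both $\R^n$ and $\R^p$ we use $\ip{x}{y}=x\T y/n$ and $\nn{x}^2=\ip xx$. Scalar
functions act on vectors coordinate by coordinate, and $x_S$ is the vector $x$ with its
coordinates outside $S$ set to zero. We put $\kappa_n=p/n$, $\beps=(\eps_i)_{i\le n}$
and
$$
A=X/\sqrt n\;,\qquad b=\sqrt n\,\betaHat\;,\qquad R=\beps-Ab\;,\qquad u=\psi(R)\;.
$$
The first-order condition for \eqref{eq:betaHat} is then
\begin{equation}\label{eq:kkt}
A\T u=\tau b\;.
\end{equation}
The proof follows three numbers:
$$
\ell_n=\frac1n\sum_{i=1}^n\rho(R_i)\;,\qquad r_n=\nn b=\norm{\betaHat}\;,\qquad
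s_n=\nn u\;.
$$

We write $Y=\tO(a_n)$ if $\norm{Y}_{L_k}=O(n^{\delta}a_n)$ for all fixed $k$ and
$\delta>0$, uniformly in any indices on which $Y$ depends. This is a moment form of
the stochastic domination notation common in random matrix theory. By the inequalities
of Minkowski, H\"older and Jensen, such bounds can be added, multiplied and passed
through conditional expectations. They also pass to the maximum of $N=n^{O(1)}$
variables, since $\norm{\max_l|Y_l|}_{L_k}\le N^{1/q}\max_l\norm{Y_l}_{L_q}$ for all
$q\ge k$.

We write $Y\approx Y'$ if $Y-Y'=\tO(n^{-a})$ for some $a>0$. By Markov's inequality
and the Borel--Cantelli lemma, this implies that $Y-Y'\to0$ almost surely.

\section{Preliminaries}

\subsection{Two classical inequalities}

Let $\xi_1,\dots,\xi_N$ be independent and centered, with sum $S$. The inequality of
\citet{MZ37}, followed by Minkowski's, gives for $k\ge2$
\begin{equation}\label{eq:MZ}
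\norm{S}_{L_k}^2\le C_k\sum_l\norm{\xi_l}_{L_k}^2\;,
\end{equation}
where $C_k$ depends only on $k$. We will apply it conditionally. For example, by
\textbf{A3},
\begin{equation}\label{eq:linear}
\text{if $v$ is independent of row $i$ of $A$ and $\nn v=\tO(a_n)$, then
$(Av)_i=\tO(a_n)$.}
\end{equation}
The same holds for $(A\T w)_j$ when $w$ is independent of column $j$.

Next, if $\sigma^2=\var(S)>0$, the $L_1$ distance between the distribution functions
of $S/\sigma$ and $Z$ is at most $\sigma^{-3}\sum_l\E|\xi_l|^3$ \citep{Goldstein10}.
Equivalently, the quantile coupling of $S$ with $S'\sim\mathcal N(0,\sigma^2)$
satisfies
\begin{equation}\label{eq:CLT}
\E|S-S'|\le\sigma^{-2}\sum_l\E|\xi_l|^3\;.
\end{equation}

\subsection{Boundedness of $\norm{\betaHat}$}

Comparing the objective in \eqref{eq:betaHat} at $\betaHat$ and at $0$, and using
\eqref{eq:MZ}, we get
\begin{equation}\label{eq:apriori}
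\ell_n+\frac\tau2r_n^2\le\frac1n\sum_{i=1}^n\rho(\eps_i)\approx\E\rho(\eps)\;.
\end{equation}
So the sequences $\ell_n$ and $r_n$ are bounded, almost surely and in every $L_k$.

\subsection{Blocks and stable vectors}

Let $m=\lceil n^{2/5}\rceil$; any exponent strictly between $1/3$ and $1/2$ would do.
Partition the rows into $m$ blocks and the columns into $m$ blocks, as evenly as
possible, so that every block has size of order $n/m$. The data in a block are the
entries of $X$ that it contains, together with the corresponding $\eps_i$ in the case
of a row block. For a block $B$ of either kind, $\E_B$ denotes integration over the
data in $B$, the other data being held fixed.

\begin{definition}
A function $v$ of the data, with values in $\R^n$ or $\R^p$, is \emph{stable} if its
coordinates are $\tO(1)$ and if, for each block $B$, there is a function $v'$ of the
data outside $B$ such that $\nn{v-v'}=\tO(m^{-1/2})$.
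\end{definition}

For a stable $v$ we can always take $v'=\E_Bv$, because
$v-\E_Bv=(v-v')-\E_B(v-v')$. This choice has coordinates that are $\tO(1)$. It follows
that $\phi(v)$ is stable if $\phi$ is pseudo-Lipschitz. The vector $\beps$ is stable,
and so are fixed linear combinations of stable vectors. Finally, the normalization
\begin{equation}\label{eq:normalize}
\mathsf N(v)=\frac{v}{\max(\nn v,1/\log n)}
\end{equation}
preserves stability. Indeed, it is $\log n$ times the projection onto a centered ball,
and that projection is $1$-Lipschitz and shrinks each coordinate.

\section{Leaving out observations or predictors}

We show in this section that $b$ and $u$ are stable. To \emph{delete} a set of rows or
of columns is to replace the data in it by zeros. Primes will refer to the problem
\eqref{eq:betaHat} after a deletion. Note that $R_i'=u_i'=0$ if row $i$ is deleted,
and that $b_j'=0$ if column $j$ is deleted, by \eqref{eq:kkt}.

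\subsection{Deterministic aspects}

We measure the effect of a deletion by
$$
D=\tau\nn{b-b'}^2+\ip{u-u'}{R-R'}\;.
$$
Since $\psi$ is non-decreasing, every coordinate contributes a non-negative term to
$D$.

\begin{lemma}\label{lem:delete}
We have
\begin{align}
nD&=\sum_{i\in I}u_i\,(\beps-Ab')_i&&\text{if a set $I$ of rows is deleted,}
\label{eq:rows}\\
nD&=\sum_{j\in J}b_j\,(A\T u')_j&&\text{if a set $J$ of columns is deleted.}
\label{eq:cols}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{eq:kkt}, $\tau\ip{b}{b-b'}+\ip{u}{R-R'}=\ip{u}{\beps-Ab'-R'}$. Adding the
same identity with the two problems exchanged gives
$$
D=\ip{u}{\beps-Ab'-R'}+\ip{u'}{\beps'-A'b-R}\;.
$$
If rows are deleted, $\beps-Ab'-R'$ and $\beps'-A'b-R$ are supported on $I$, where
$u'$ and $R'$ vanish. If columns are deleted, the first of these vectors is
$(A'-A)b'=0$ and the second is $Ab_J$.
\end{proof}

\subsection{Probabilistic aspects}

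\begin{proposition}\label{prop:stable}
The vectors $b$ and $u$ are stable.
\end{proposition}

\begin{proof}
\textbf{a) Coordinates of $u$.} Delete a set $I$ of rows. Then $b'$ is independent of
these rows, and $\nn{b'}=\tO(1)$ as in \eqref{eq:apriori}. By \eqref{eq:linear},
\begin{equation}\label{eq:rowfield}
(\beps-Ab')_i=\tO(1)\quad\text{for }i\in I\;.
\end{equation}
For $I=\{i\}$, Equation \eqref{eq:rows} gives $u_iR_i\le nD=u_i(\beps-Ab')_i$. If
$u_i\neq0$, it has the sign of $R_i$, so $|R_i|\le|(\beps-Ab')_i|$. If $u_i=0$, then
$D=0$, so $b=b'$ and the same bound holds. Hence the coordinates of $R$ and $u$ are
$\tO(1)$. This argument is unaffected if some of the data have already been replaced
by zeros. So the coordinates of $R'$ and $u'$ are also $\tO(1)$, for any deletion.

\textbf{b) Coordinates of $b$.} Delete a set $J$ of columns. Then $u'$ is independent
of these columns, so by a) and \eqref{eq:linear},
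\begin{equation}\label{eq:colfield}
(A\T u')_j=\tO(1)\quad\text{for }j\in J\;.
\end{equation}
For $J=\{j\}$, Equation \eqref{eq:cols} gives $\tau b_j^2\le nD=b_j(A\T u')_j$. Hence
$b_j=\tO(1)$.

\textbf{c) Blocks.} Delete a block. The sum in \eqref{eq:rows} or \eqref{eq:cols} has
$O(n/m)$ terms. Each is $\tO(1)$, by \eqref{eq:rowfield}, \eqref{eq:colfield} and the
bounds on $u_i$ and $b_j$. Thus $D=\tO(1/m)$. Let $\Lambda=\tO(1)$ be the Lipschitz
constant of $\psi$ on the smallest interval containing all the coordinates of $R$ and
$R'$. Then $\nn{b-b'}^2\le D/\tau$ and $\nn{u-u'}^2\le\Lambda D$, which completes the
proof.
\end{proof}

\section{The action of the design on stable vectors}

This section does not involve the optimization problem. From now on, $I$ denotes a row
block and $J$ a column block. For stable $v\in\R^p$ and $w\in\R^n$, we define
$Gv\in\R^n$ and $Hw\in\R^p$ by
$$
(Gv)_i=(A\,\E_Iv)_i\quad\text{for }i\in I\;,\qquad\qquad
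(Hw)_j=(A\T\E_Jw)_j\quad\text{for }j\in J\;.
$$

\subsection{On $\ip{w}{Av}$}

\begin{proposition}\label{prop:split}
If $v\in\R^p$ and $w\in\R^n$ are stable, then
$\ip{w}{Av}\approx\ip{w}{Gv}+\ip{Hw}{v}$.
\end{proposition}

\begin{proof}
Let $A_{IJ}$ be the matrix $A$ with its entries outside $I\times J$ set to zero. Then
$A=\sum A_{IJ}$, $Gv=\sum A_{IJ}\E_Iv$ and $Hw=\sum A_{IJ}\T\E_Jw$, with sums over the
$m^2$ pairs $(I,J)$. Therefore
$$
\ip{w}{Av}-\ip{w}{Gv}-\ip{Hw}{v}
=\sum_{I,J}\ip{w-\E_Jw}{A_{IJ}(v-\E_Iv)}-\sum_{I,J}\ip{\E_Jw}{A_{IJ}\E_Iv}\;.
$$

Consider a term of the second sum. Neither $\E_Jw$ nor $\E_Iv$ depends on the entries
in $I\times J$. Given the other data, the term is thus a linear form in $O(n^2/m^2)$
entries of $X$, with coefficients $\tO(n^{-3/2})$. By \eqref{eq:MZ} it is
$\tO(n^{-1/2}/m)$. So the second sum is $\tO(m/\sqrt n)=\tO(n^{-1/10})$.

A term of the first sum is bounded by
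$\norm{A_{IJ}}_{\mathrm{op}}\nn{(w-\E_Jw)_I}\nn{(v-\E_Iv)_J}$. By the Cauchy--Schwarz
inequality, that sum is bounded by
$$
\max_{I,J}\norm{A_{IJ}}_{\mathrm{op}}\;\Big(\sum_J\nn{w-\E_Jw}^2\Big)^{1/2}
\Big(\sum_I\nn{v-\E_Iv}^2\Big)^{1/2}\;.
$$
The last two factors are $\tO(1)$ by stability. The matrix $A_{IJ}A_{IJ}\T$ is
supported on $I\times I$. Its diagonal entries are $\tO(1/m)$, and its other entries
are $\tO((nm)^{-1/2})$ by \eqref{eq:linear}. Bounding its operator norm by its
Frobenius norm, we conclude with
\[
\norm{A_{IJ}}_{\mathrm{op}}^4=\tO\Big(\frac nm\cdot\frac1{m^2}
+\frac{n^2}{m^2}\cdot\frac1{nm}\Big)=\tO(n^{-1/5})\;.\qedhere
\]
\end{proof}

\subsection{On $Gv$ and $Hw$}

\begin{lemma}\label{lem:GH}
If $v\in\R^p$ and $w\in\R^n$ are stable, so are $Gv$ and $Hw$.
\end{lemma}

\begin{proof}
The coordinates of $Gv$ are $\tO(1)$ by \eqref{eq:linear}. Fix a block $B$, let $A'$
be $A$ with $B$ deleted, and let $v'=\E_Bv$. Define $g\in\R^n$ by $g_i=(A'\E_Iv')_i$
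for $i\in I$. This vector is a function of the data outside $B$, and
$$
(Gv)_i-g_i=\big(A\,\E_I(v-v')\big)_i+\big((A-A')\E_Iv'\big)_i\;.
$$
The first term is $\tO(m^{-1/2})$ by \eqref{eq:linear}. If $B$ is a column block, so
is the second, since $\nn{(\E_Iv')_B}=\tO(m^{-1/2})$. If $B$ is a row block, the second
term is $\tO(1)$ for $i\in B$ and zero otherwise. In both cases
$\nn{Gv-g}=\tO(m^{-1/2})$. For $Hw$, exchange rows and columns.
\end{proof}

\begin{lemma}\label{lem:LLN}
Let $v\in\R^p$ and $w\in\R^n$ be stable, let $\phi$ be pseudo-Lipschitz, and put
$\Phi(t)=\E\phi(\eps+tZ)$. Then
$$
\frac1n\sum_{i=1}^n\phi\big(\eps_i-(Gv)_i\big)\approx\Phi(\nn v)
\qquad\text{and}\qquad\nn{Hw}\approx\sqrt{\kappa_n}\,\nn w\;.
$$
\end{lemma}

\begin{proof}
Fix $I$ and condition on the data outside $I$, which freezes $v'=\E_Iv$. The variables
$\phi(\eps_i-(Av')_i)$, $i\in I$, are conditionally independent and $\tO(1)$. By
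\eqref{eq:MZ}, their average is within $\tO(|I|^{-1/2})$ of its conditional mean.

To compute this mean, fix $i\in I$ and let $S=(Av')_i$. By \eqref{eq:CLT}, we can
couple $S$ with $S'\sim\mathcal N(0,\nn{v'}^2)$, independently of $\eps_i$, so that the
conditional mean of $|S-S'|$ is at most
$$
n^{-1/2}\max_j|v_j'|\,\max_j\E|X_{ij}|^3=\tO(n^{-1/2})\;.
$$
We have $|\phi(\eps_i-S)-\phi(\eps_i-S')|\le Q\,|S-S'|^{1/2}$, where $Q=\tO(1)$ is a
polynomial in $|\eps_i|$, $|S|$ and $|S'|$. The Cauchy--Schwarz inequality then gives
$\E_I\phi(\eps_i-S)=\Phi(\nn{v'})+\tO(n^{-1/4})$. Also
$\Phi(\nn{v'})\approx\Phi(\nn v)$, since $\Phi$ is pseudo-Lipschitz and $v$ is stable.
Averaging over the blocks, with weights $|I|/n$, proves the first claim.

Likewise, given the data outside $J$, the variables $(Hw)_j^2$, $j\in J$, are
independent with mean $\nn{\E_Jw}^2\approx\nn w^2$. So
$\nn{Hw}^2\approx\kappa_n\nn w^2$ by \eqref{eq:MZ}. The second claim follows because
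$|\sqrt x-\sqrt y|\le\sqrt{|x-y|}$.
\end{proof}

\section{Putting things together}

We write $P_c=\prox_c(\rho)$ and $f_c=\psi\circ P_c$. The Moreau envelope of $\rho$
and its Gaussian average are
$$
e_c(x)=\min_y\Big\{\rho(y)+\frac{(x-y)^2}{2c}\Big\}\;,\qquad e_0=\rho\;,\qquad
M(t,c)=\E\,e_c(\eps+tZ)\;.
$$
The few standard facts we need about them are proved in Appendix \ref{app:prox}. The
main ones are two forms of the statement that $\rho$ lies above its tangents: for all
real $x$ and $y$,
\begin{align}
\rho(y)&\ge e_c(x)+f_c(x)(y-x)+\tfrac c2f_c(x)^2&&(c>0)\;,\label{eq:tan1}\\
e_c(x)&\ge\rho(y)+\psi(y)(x-y)-\tfrac c2\psi(y)^2&&(c\ge0)\;.\label{eq:tan2}
\end{align}

\subsection{Two bounds on the average loss}

\begin{proposition}\label{prop:bounds}
For fixed $t$ and $c$ in the ranges shown, we have almost surely
\begin{align}
M(r_n,c)&\le\ell_n+\frac{\kappa_nr_n^2}{2c}+o(1)&&(c>0)\;,\label{eq:lower}\\
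M(t,c)&\ge\ell_n+\tau r_n(r_n-t)+\sqrt{\kappa_n}\,s_nt-\frac c2s_n^2-o(1)
&&(t,c\ge0)\;.\label{eq:upper}
\end{align}
\end{proposition}

\begin{proof}
Let $x=\beps-Gb$ and $w=f_c(x)$. The vectors $b$ and $w$ are stable, by Proposition
\ref{prop:stable} and Lemma \ref{lem:GH}. Apply \eqref{eq:tan1} to the pairs
$(x_i,R_i)$ and average:
$$
\ell_n\ge\frac1n\sum_ie_c(x_i)+\ip{w}{Gb-Ab}+\frac c2\nn w^2\;.
$$
By Lemma \ref{lem:LLN}, $\frac1n\sum_ie_c(x_i)\approx M(r_n,c)$. By Proposition
\ref{prop:split} and Lemma \ref{lem:LLN},
$$
\ip{w}{Gb-Ab}\approx-\ip{Hw}{b}\ge-r_n\nn{Hw}\approx-\sqrt{\kappa_n}\,r_n\nn w\;.
$$
Since $\frac c2a^2-\sqrt{\kappa_n}\,r_na\ge-\kappa_nr_n^2/(2c)$ for all $a$, this
proves \eqref{eq:lower}.

Now let $v=t\,\mathsf N(Hu)$, with $\mathsf N$ as in \eqref{eq:normalize}. This vector
is stable, $\nn v\le t$, and $\ip{Hu}{v}\ge t\nn{Hu}-t/\log n$. Let $x=\beps-Gv$. Apply
\eqref{eq:tan2} to the pairs $(x_i,R_i)$ and average:
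$$
\frac1n\sum_ie_c(x_i)\ge\ell_n+\ip{u}{Ab-Gv}-\frac c2s_n^2\;.
$$
By Lemma \ref{lem:LLN}, the left side is $\approx M(\nn v,c)$. This is at most
$M(t,c)$, because $M(\cdot,c)$ is even and convex. By Proposition \ref{prop:split} and
\eqref{eq:kkt},
$$
\ip{u}{Ab-Gv}\approx\ip{u}{A(b-v)}+\ip{Hu}{v}=\tau\ip{b}{b-v}+\ip{Hu}{v}
\ge\tau r_n(r_n-t)+t\nn{Hu}-\frac t{\log n}\;.
$$
Since $\nn{Hu}\approx\sqrt{\kappa_n}\,s_n$, this proves \eqref{eq:upper}.
\end{proof}

\subsection{From the two bounds to the system}

What is left is calculus in two variables. Call $(\ell,r,s)\in[0,\infty)^3$
\emph{admissible} if, for all $t\ge0$ and $c>0$,
\begin{align}
M(r,c)&\le\ell+\frac{\kappa r^2}{2c}\;,\label{eq:I}\\
M(t,c)&\ge\ell+\tau r(r-t)+\sqrt\kappa\,st-\frac c2s^2\;.\label{eq:II}
\end{align}
When $r,c>0$ and $s=\sqrt\kappa\,r/c$, the formulas \eqref{eq:gradM} for the
derivatives of $M$ show that the system \eqref{eq:system} is equivalent to
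\begin{equation}\label{eq:slopes}
\partial_tM(r,c)=\sqrt\kappa\,s-\tau r\;,\qquad\partial_cM(r,c)=-s^2/2\;.
\end{equation}
These are the slopes of the affine function of $(t,c)$ on the right of \eqref{eq:II}.

\begin{lemma}\label{lem:admissible}
Suppose that $\E\rho(\eps)>0$.
\begin{enumerate}
\item If $(\ell,r,s)$ is admissible, then $r,s>0$ and $(r,\sqrt\kappa\,r/s)$ solves
\eqref{eq:system}.
\item All admissible triples have the same $r$.
\item The system \eqref{eq:system} has at most one solution in $(0,\infty)^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. If $s=0$, taking $t=0$ and $c\to\infty$ in \eqref{eq:II} gives $\ell=r=0$. So it is
enough to exclude $r=0$. In that case, letting $c\to0$ in \eqref{eq:I} gives
$\ell\ge M(0,0)>0$, and therefore $s>0$. Letting $c\to0$ in \eqref{eq:II} then gives
$M(t,0)\ge M(0,0)+\sqrt\kappa\,st$ for all $t\ge0$. This contradicts
$\partial_tM(0,0)=\E(Z\psi(\eps))=0$.

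Now let $c=\sqrt\kappa\,r/s$. At the point $(r,c)$, the right sides of \eqref{eq:I}
and \eqref{eq:II} both equal $\ell+\sqrt\kappa\,rs/2$. So the affine minorant in
\eqref{eq:II} touches the differentiable function $M$ at this interior point. Their
gradients agree there, which is \eqref{eq:slopes}.

2. Let $(\ell,r,s)$ and $(\ell',r',s')$ be admissible, and take
$c=\sqrt\kappa\,r'/s$. By \eqref{eq:I} for the second triple and \eqref{eq:II} for the
first,
$$
\ell'\ge M(r',c)-\frac{\kappa r'^2}{2c}\ge\ell+\tau r(r-r')\;.
$$
By symmetry, $\ell\ge\ell'+\tau r'(r'-r)$. Adding the two gives $\tau(r-r')^2\le0$.

3. Let $(r,c_0)$ be a solution, and put $s=\sqrt\kappa\,r/c_0$ and
$\ell=\E\rho(P_{c_0}(\zHat))$. Take $y=P_{c_0}(\zHat)$ in the definition of
$e_c(\zHat)$ and use the second equation of \eqref{eq:system}. This gives
\eqref{eq:I}, with equality at $c=c_0$. In view of \eqref{eq:slopes}, the right side of
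\eqref{eq:II} is then the tangent plane of the convex function $M$ at $(r,c_0)$. So
$(\ell,r,s)$ is admissible, and $r$ is unique by part 2. Given $r$, the left side of
the second equation of \eqref{eq:system} is strictly increasing in $c$ (Lemma
\ref{lem:prox}), so $c_0$ is unique too.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose that $\E\rho(\eps)>0$. With probability one, $\ell_n$ and $r_n$ are bounded
and the conclusions of Proposition \ref{prop:bounds} hold for all rational $t$ and $c$.
We work on this event. Taking $(t,c)=(1,0)$ in \eqref{eq:upper} gives
$\sqrt{\kappa_n}\,s_n\le M(1,0)+\tau r_n+o(1)$, so $s_n$ is bounded as well. Thus
$(\ell_n,r_n,s_n)$ has limit points, and each of them is admissible by continuity of
$M$. By Lemma \ref{lem:admissible}, the system has exactly one solution
$(r_\rho(\kappa),c_\rho(\kappa))$ in $(0,\infty)^2$, and $r_n\to r_\rho(\kappa)$. Since
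$r_n$ is bounded in every $L_k$, the convergence also holds in every $L_k$.

Suppose now that $\E\rho(\eps)=0$. Then $\betaHat=0$ almost surely, by
\eqref{eq:apriori}. Also $\psi(\eps)=0$ and $P_c(\eps)=\eps$ almost surely, so the
second equation holds with $r=0$ and any $c$. If $\rho$ is twice differentiable, the
first equation reads $\E[(1+c\psi'(\eps))^{-1}]-1+\kappa-\tau c=0$. Its left side is
continuous in $c$, equals $\kappa$ at $c=0$ and tends to $-\infty$ as $c\to\infty$. So
it has a positive root. \qed

\appendix
\bigskip
\begin{center}
\textbf{APPENDIX}
\end{center}

\section{Notes on the prox}\label{app:prox}

The facts below are classical \citep{Moreau65}; we include proofs for completeness.

\begin{lemma}\label{lem:prox}
Assume \textbf{A2} and \textbf{A4}.
\begin{enumerate}
\item For $c>0$, $P_c$ and $f_c$ are Lipschitz. For $c\ge0$, $e_c$ is convex and
pseudo-Lipschitz. Inequalities \eqref{eq:tan1} and \eqref{eq:tan2} hold.
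\item $M(t,c)$ tends to $M(t,0)$ as $c\to0$, and to $0$ as $c\to\infty$.
\item $M$ is convex and differentiable on $\R\times(0,\infty)$. For $t,c>0$ and
$z=\eps+tZ$,
\begin{equation}\label{eq:gradM}
\partial_tM(t,c)=\frac tc\big(1-\E P_c'(z)\big)\;,\qquad
\partial_cM(t,c)=-\frac1{2c^2}\,\E\big([z-P_c(z)]^2\big)\;.
\end{equation}
\item If $\rho\not\equiv0$ and $t>0$, then $\E([z-P_c(z)]^2)$ is strictly increasing in
$c$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first-order condition defining $P_c$ is $x=P_c(x)+cf_c(x)$. The functions
$P_c=(\mathrm{Id}+c\psi)^{-1}$ and $cf_c$ are non-decreasing, vanish at $0$ and add up
to the identity. So both are $1$-Lipschitz, and $|f_c(x)|\le|x|/c$. Since
$e_c=\rho\circ P_c+\frac c2f_c^2$, the right side of \eqref{eq:tan1} is the tangent to
$\rho$ at $P_c(x)$, evaluated at $y$. To get \eqref{eq:tan2}, replace $\rho$ by its
tangent at $y$ in the minimization defining $e_c(x)$.

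Equality holds in \eqref{eq:tan2} at $y=P_c(x)$. So $(x,c)\mapsto e_c(x)$ is a maximum
of affine functions, hence convex. At each point with $c>0$, it is also touched from
above by the smooth function $\rho(y)+(x-y)^2/(2c)$, with $y$ frozen at $P_c(x)$. It is
therefore differentiable, with gradient $(f_c(x),-f_c(x)^2/2)$. As $f_c$ and $\psi$
grow at most polynomially, part 1 follows. Part 2 follows from
$\rho-\frac c2\psi^2\le e_c\le\rho$ and $0\le e_c(x)\le x^2/(2c)$. For part 3,
differentiate under the expectation, which the bound on $f_c$ allows, and use Gaussian
integration by parts: $\E(Zf_c(z))=t\,\E f_c'(z)$.

For part 4, note that $d=x-P_c(x)$ is the solution of $d=c\psi(x-d)$. If $\psi(x)=0$,
then $d=0$. If $\psi(x)>0$, then $d>0$, and the solution $d'$ for $c'>c$ exceeds $d$:
otherwise $d'=c'\psi(x-d')\ge c'\psi(x-d)>d$. The case $\psi(x)<0$ is symmetric.
Finally, $\psi(z)\ne0$ with positive probability, because $z$ has a positive density.
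\end{proof}

\end{document}
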